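\documentclass[10pt,a4paper]{article}
\usepackage{times,mathrsfs,amsmath,amssymb,amsthm,paralist,geometry}

\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mbr}{\mathbb{R}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ra}{\mathscr{A}}
\newcommand{\rc}{\mathscr{C}}
\newcommand{\rl}{\mathscr{L}}
\newcommand{\rr}{\mathscr{R}}
\newcommand{\rt}{\mathscr{T}}
\newcommand{\Co}{\cc_{\mathrm{o}}}
\newcommand{\Cc}{\cc_{\mathrm{c}}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\csum}[1]{{\textstyle\sum^{\mathrm{c}}_{#1}}\,}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newcounter{PAR}[section]
\renewcommand{\thePAR}{\thesection.\arabic{PAR}}
\newcommand{\PAR}{\par\addvspace{2ex}\noindent
  \refstepcounter{PAR}{\bf\thePAR}\hspace{2mm}}
\newenvironment{pf}{\par\noindent{\bf Proof: }\ignorespaces}
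  {\hfill$\blacksquare$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Invariant kernels and the grading\\ of the many-body $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Damak and Georgescu associated a $C^*$-algebra of many-body
Hamiltonians to each inductive semilattice of compatible locally
compact abelian groups with non-compact quotients, and showed that the
semilattice grades this algebra. We give a short elementary proof of
their theorem under the same hypotheses. The components are described
by translation invariant integral kernels, and their linear
independence is obtained by the argument that proves the independence
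of characters. No Hilbert $C^*$-modules, crossed products or results on
graded algebras are needed.
\end{abstract}

\tableofcontents

\section{Introduction and main result}
\label{s:intro}

This section recalls the construction of the many-body algebra, states
the theorem, and compares our argument with earlier work. The proof
occupies Sections \ref{s:pre}--\ref{s:grad}.

\PAR{\bf The role of the grading}

Many spectral properties of a quantum Hamiltonian can be read off from
a $C^*$-algebra that contains its resolvent. For $N$-body systems this
algebra is graded by a semilattice, and the grading leads to the HVZ
theorem and to the Mourre estimate \cite{ABG}. Damak and Georgescu
\cite{DG,DG2} extended the method to systems in which particles are
created and annihilated. Their spectral analysis rests on one structure
theorem, \cite[Theorem 1.1]{DG}, which identifies the relevant algebra
and its grading. That theorem is the subject of this paper.

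\PAR{\bf The many-body algebra $\rc$}

Throughout, $\cs$ is a set of locally compact abelian groups, each with
a Haar measure, in which any two members $X,Y$ satisfy the conditions of
\cite[Definitions 4.1, 6.1 and 6.2]{DG}:
\begin{compactenum}
\item[(i)] if $Y\subset X$, then $Y$ is a topological subgroup of $X$;
\item[(ii)] $X\cap Y$ belongs to $\cs$;
\item[(iii)] some $G\in\cs$ contains $X$ and $Y$, and the map
  $(x,y)\mapsto x-y$ from $X\times Y$ onto the subspace $X+Y$ of $G$ is
  open (one says that $X$ and $Y$ are \emph{compatible});
\item[(iv)] if $Y\subsetneq X$, then $X/Y$ is not compact.
\end{compactenum}
The set $\cs$ may be infinite and the groups need not be
$\sigma$-compact.

We write $\sum^{\mathrm{c}}$ for the norm closure of a sum of spaces of
operators, and $\rr\cdot\rr'$ for the closed linear span of the products
$RR'$ with $R\in\rr$, $R'\in\rr'$. Let $\ch=\bigoplus_{X\in\cs}L^2(X)$.
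The space $\rl_{XY}$ of bounded operators $L^2(Y)\to L^2(X)$ is regarded
as the $(X,Y)$ block of the algebra of bounded operators on $\ch$. Given
closed subspaces $\rr_{XY}\subset\rl_{XY}$, we call
$\csum{X,Y}\rr_{XY}$ the space with \emph{entries} $\rr_{XY}$.

For $X,Y\subset G$ in $\cs$ and $\varphi\in\Cc(G)$, the formula
\begin{equation}\label{eq:T}
(T_{XY}(\varphi)u)(x)=\int_Y\varphi(x-y)u(y)\rmd y
\end{equation}
defines an element of $\rl_{XY}$ (see Section \ref{s:ker}). The closure
of the set of these operators is denoted $\rt_{XY}$. Next, for $Z\in\cs$
contained in $X$, let $\cc_X(Z)$ be the algebra $\Co(X/Z)$ acting on
$L^2(X)$ by multiplication. Here $\Cc$ and $\Co$ denote the continuous
functions which have compact support and which vanish at infinity,
respectively. With all indices running over $\cs$, put
\begin{equation}\label{eq:spaces}
\rt=\csum{X,Y}\rt_{XY},\quad
\rt_{\geq Z}=\csum{X,Y\supset Z}\rt_{XY},\quad
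\cc(Z)=\csum{X\supset Z}\cc_X(Z),\quad
\cc=\csum{Z}\cc(Z).
\end{equation}
Thus $\rt_{\geq Z}$ is the compression of $\rt$ to
$\bigoplus_{X\supset Z}L^2(X)$, the subspace on which $\cc(Z)$ acts.

\begin{theorem}[Damak--Georgescu]\label{th:main}
$\rc=\rt\cdot\rt$ is a $C^*$-algebra, and
\begin{equation}\label{eq:C}
\rc=\rt\cdot\cc=\cc\cdot\rt.
\end{equation}
For every $Z\in\cs$ the two products
\begin{equation}\label{eq:CZ}
\rc(Z)=\rt_{\geq Z}\cdot\cc(Z)=\cc(Z)\cdot\rt_{\geq Z}
\end{equation}
agree and form a $C^*$-subalgebra of $\rc$. These subalgebras grade
$\rc$: they are linearly independent, their sum is dense in $\rc$, and
$\rc(E)\rc(F)\subset\rc(E\cap F)$ for all $E,F\in\cs$.
\end{theorem}

\begin{remark}\label{re:reading}
In the statement of \cite[Theorem 1.1]{DG}, formula \eqref{eq:CZ} is
printed with $\rt$ in place of $\rt_{\geq Z}$. The compression has to be
understood there. Indeed, if $\cs=\{\{0\},\mbr\}$ and $Z=\mbr$, then the
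$(\{0\},\mbr)$ entry of $\cc(Z)\cdot\rt$ vanishes and that of
$\rt\cdot\cc(Z)$ does not. Our $\rc(Z)$ has the entries
$\rt_{XY}\cdot\cc_Y(Z)=\cc_X(Z)\cdot\rt_{XY}$ if $Z\subset X\cap Y$ and
$\{0\}$ otherwise. It is exactly the algebra described in
\cite[Remark 1.2]{DG} and treated in \cite[Theorem 6.19]{DG}.
\end{remark}

\PAR{\bf Earlier work and comments on the proof}

The proof in \cite{DG} has three stages. First, $\rt_{XY}$ is shown to
be an imprimitivity bimodule between two crossed products, and products
of such bimodules are computed by factoring through a larger group.
Second, the grading of the diagonal entries of $\rc$ is quoted from
Mageira \cite[Propositions 6.1.2, 6.1.3 and 4.2.1]{Ma}, whose results
give a grading of the algebra of potentials and carry it over to the
crossed product; see \cite[Theorem 6.15]{DG}, where this step is
described as difficult for general groups. Third, the grading is passed
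to the other entries by means of Skandalis's graded Hilbert
$C^*$-modules. The revised version \cite{DG2} also works with graded
Hilbert $C^*$-modules, and we know of no other proof in this generality.

We replace all three stages by the study of one family of spaces. For
$Z\subset X\cap Y$, take the continuous kernels on $X\times Y$ which are
invariant under the diagonal action of $Z$ and have compact support
modulo $Z$. The product rule is then a statement about supports. All the
factorizations in Theorem \ref{th:main} come from one Stone--Weierstrass
argument. For linear independence, we subtract from a shortest linear
relation one of its translates. This works directly for operators and in
every entry, so nothing has to be transported from functions to crossed
products or from algebras to modules.

The ingredients have precedents. The kernels occur in \cite{DG} in the
cases $X=Y$ (Lemma 3.2 there) and $Z=X\cap Y$ (Lemma 4.6 and Proposition
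4.8 there, whose arguments we repeat in \eqref{eq:schur} and Lemma
\ref{lm:T}). Lemma \ref{lm:tube} is a form of one of Mageira's
characterizations of compatibility \cite[Lemma 6.1.1]{Ma}. Algebras of
kernels supported near the diagonal are familiar from coarse geometry and
are applied to spectral theory in \cite{Ge}. Averaging over a subgroup is
a classical device \cite[Proposition 2.48]{Fo}, also used in
\cite[Proposition 4.10]{DG}, and averages of rank one operators are an
instance of Rieffel's construction of generalized fixed point algebras
\cite{Ri}. Translating to infinity, as in Lemma \ref{lm:inv}, is standard
in the subject \cite{GI}. The shortest relation argument is the one used
by Artin for Dedekind's theorem on characters \cite{Ar}. Our contribution
is to introduce the kernels for all triples $X,Y,Z$ and to observe that
these elementary tools then suffice.

\section{Preliminaries on compatible groups}
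\label{s:pre}

\PAR Besides basic properties of Haar measure, we use the Schur test, the
Stone--Weierstrass theorem, and two facts from topology. A compactly
supported continuous function on a closed subset of a locally compact
space extends to such a function on the whole space (Tietze). A locally
compact subgroup of a Hausdorff group is closed \cite[Theorem 5.11]{HR}.

The letters $E,F,G,W,X,Y,Z$ denote members of $\cs$. Each argument in
this section and the next involves finitely many groups, and by (iii) we
may fix a $G$ containing them all. They are closed in $G$. So is $X+Y$,
which is locally compact as the image of $X\times Y$ under an open
continuous map. Two choices $G,G'$ both contain $G\cap G'$ as a closed
subgroup, so the choice affects neither (iii) nor the spaces we define.

Let $\lambda_X$ be the Haar measure of $X$. For compact $K\subset G$ put
$c_X(K)=\lambda_X(X\cap(K-K))<\infty$. Then
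\begin{equation}\label{eq:vol}
\lambda_X\big(X\cap(g\pm K)\big)\leq c_X(K)\quad\text{for all } g\in G,
\end{equation}
because subtracting from $X\cap(g\pm K)$ any one of its points gives a
subset of $X\cap(K-K)$.

\PAR Compatibility controls the intersection of two tubes around
subgroups.

\begin{lemma}\label{lm:tube}
For each compact $K\subset G$ there is a compact $K'\subset G$ such that
\[
(K+E)\cap(K+F)\subset K'+(E\cap F).
\]
\end{lemma}
\begin{pf}
By (iii), the sets $V+F$ with $V$ open and relatively compact in $E$ form
an open cover of $E+F$. Hence the compact set $(K-K)\cap(E+F)$ lies in
$M+F$ for some compact $M\subset E$. Suppose $g=k+e=k'+f$ with
$k,k'\in K$, $e\in E$, $f\in F$. Then $e-f=k'-k\in m+F$ for some
$m\in M$. Thus $e-m\in E\cap F$, and $g\in K+M+(E\cap F)$.
\end{pf}

\section{Invariant kernels and associated operator spaces}
\label{s:ker}

\PAR We begin with the spaces that will turn out to be the entries of
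$\rc(Z)$.

\begin{definition}\label{df:N}
For $Z\subset X\cap Y$, let $\cn_{XY}(Z)$ be the vector space of
continuous functions $\theta:X\times Y\to\mbc$ such that
$\theta(x+z,y+z)=\theta(x,y)$ for all $z\in Z$ and, for some compact
$K\subset G$,
\begin{equation}\label{eq:supp}
\theta(x,y)\neq0\ \Longrightarrow\ x-y\in K\ \text{ and }\ x,y\in K+Z.
\end{equation}
\end{definition}

Since $K$ may be enlarged, it is enough to check the last condition for
one of the two points $x,y$. Each $\theta\in\cn_{XY}(Z)$ is bounded,
because by invariance it takes all its non-zero values on the compact set
where $x\in K$ and $x-y\in K$. The formula
$(\theta u)(x)=\int_Y\theta(x,y)u(y)\rmd y$ defines a map
$\Cc(Y)\to\Cc(X)$. By \eqref{eq:vol} and the Schur test, its $L^2$
operator norm satisfies
\begin{equation}\label{eq:schur}
\|\theta\|^2\leq
\sup_x\int_Y|\theta(x,y)|\rmd y\ \sup_y\int_X|\theta(x,y)|\rmd x
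\leq c_X(K)\,c_Y(K)\sup|\theta|^2 .
\end{equation}
We identify $\theta$ with the resulting element of $\rl_{XY}$ and set
\begin{equation}\label{eq:A}
\ra_{XY}(Z)=\text{norm closure of }\cn_{XY}(Z)\text{ in }\rl_{XY}.
\end{equation}
The adjoint of $\theta$ has the kernel
$(y,x)\mapsto\overline{\theta(x,y)}$, so $\ra_{XY}(Z)^*=\ra_{YX}(Z)$.
All integrands here and below are continuous with compact support, so
Fubini's theorem applies without any countability assumption.

\begin{lemma}\label{lm:T}
$\cn_{XY}(X\cap Y)$ consists of the kernels $\varphi(x-y)$ with
$\varphi\in\Cc(G)$. In particular, the operators \eqref{eq:T} are bounded,
$\rt_{XY}=\ra_{XY}(X\cap Y)$, and $\rt_{XY}^*=\rt_{YX}$.
\end{lemma}
\begin{pf}
Let $\varphi\in\Cc(G)$ and $K=\supp\varphi\cup\{0\}$. The kernel
$\varphi(x-y)$ is invariant under $X\cap Y$. Where it is not zero we have
$x-y\in K$ and $x\in(K+X)\cap(K+Y)$, so Lemma \ref{lm:tube} gives the
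support condition.

Conversely, let $\theta\in\cn_{XY}(X\cap Y)$. If $x-y=x'-y'$, then
$x-x'=y-y'\in X\cap Y$. Hence $\theta(x,y)=\varphi(x-y)$ for a function
$\varphi$ on $X+Y$. This function is continuous since the map in (iii) is
open, and it has compact support by \eqref{eq:supp}. By Tietze's theorem
it extends to an element of $\Cc(G)$.
\end{pf}

\PAR We now multiply and factorize these spaces.

\begin{lemma}\label{lm:prod}
The following inclusions hold:
\begin{align}
\ra_{XY}(E)\cdot\ra_{YW}(F)&\subset\ra_{XW}(E\cap F)
&&\text{if } E\subset X\cap Y,\ F\subset Y\cap W, \label{eq:prod}\\
\cc_X(E)\cdot\ra_{XY}(F)&\subset\ra_{XY}(E\cap F)
&&\text{if } E\subset X,\ F\subset X\cap Y. \label{eq:mult}
\end{align}
\end{lemma}
\begin{pf}
Take $\theta\in\cn_{XY}(E)$ and $\eta\in\cn_{YW}(F)$, with the same $K$
in \eqref{eq:supp}. The product of the two operators has the kernel
\[
\zeta(x,w)=\int_Y\theta(x,y)\eta(y,w)\rmd y .
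\]
It is continuous, since for $x$ in a compact set the integration is over
a fixed compact set. The substitution $y\mapsto y+z$ shows that it is
invariant under $E\cap F$. If $\zeta(x,w)\neq0$, then some $y$ satisfies
$x-y\in K$, $y-w\in K$ and $y\in(K+E)\cap(K+F)$. So $x-w\in K+K$ and, by
Lemma \ref{lm:tube}, $x\in K+K'+(E\cap F)$. Thus
$\zeta\in\cn_{XW}(E\cap F)$, which gives \eqref{eq:prod}.

For \eqref{eq:mult} it suffices to consider the kernel
$\psi(x)\theta(x,y)$ with $\psi\in\Cc(X/E)$ and $\theta\in\cn_{XY}(F)$.
It is continuous and invariant under $E\cap F$. For a large enough compact
$K$ it vanishes unless $x-y\in K$ and $x\in(K+E)\cap(K+F)$, and Lemma
\ref{lm:tube} applies again.
\end{pf}

\begin{proposition}\label{pr:fact}
If $Z\subset X\cap Y$, then
\begin{equation}\label{eq:fact}
\ra_{XY}(Z)=\rt_{XZ}\cdot\rt_{ZY}=\cc_X(Z)\cdot\rt_{XY}
=\rt_{XY}\cdot\cc_Y(Z).
\end{equation}
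\end{proposition}
\begin{pf}
We treat the first two products; the third follows from the second by
taking adjoints. Both are contained in $\ra_{XY}(Z)$ by Lemmas \ref{lm:T}
and \ref{lm:prod}. It remains to show that both contain any given
$\theta\in\cn_{XY}(Z)$.

For $f\in\Cc(X)$ and $\Phi\in\Cc(X\times Y)$ consider the averages
\[
f^\natural(x)=\int_Z f(x-z)\rmd z,\qquad
\Phi^\natural(x,y)=\int_Z\Phi(x-z,y-z)\rmd z .
\]
Then $f^\natural\in\cc_X(Z)$ and $\Phi^\natural\in\cn_{XY}(Z)$. More
precisely, if $\supp\Phi\subset M\times M$ with $M\subset G$ compact, then
$\Phi^\natural$ satisfies \eqref{eq:supp} with the compact set
$M\cup(M-M)$, and $\sup|\Phi^\natural|\leq c_Z(M)\sup|\Phi|$ by
\eqref{eq:vol}. So \eqref{eq:schur} gives a constant $C_M$ such that
\begin{equation}\label{eq:av}
\|\Phi^\natural\|\leq C_M\sup|\Phi|
\quad\text{whenever }\supp\Phi\subset M\times M .
\end{equation}
The kernel $\theta$ is itself an average. Indeed, let $K$ be as in
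\eqref{eq:supp} and take $0\leq f\in\Cc(X)$ strictly positive on
$K\cap X$. After scaling, $f^\natural\geq1$ on $K\cap X$, hence on
$(K+Z)\cap X$. Then
\[
\Phi(x,y)=\frac{f(x)\,\theta(x,y)}{\max\{1,f^\natural(x)\}}
\]
belongs to $\Cc(X\times Y)$ and $\Phi^\natural=\theta$.

Let $\cb$ be the linear span of either one of the two families of
functions on $X\times Y$
\[
\text{(a)}\ \ \varphi(x)\psi(-y),\qquad
\text{(b)}\ \ \varphi(x)\psi(x-y),\qquad
\text{where }\varphi,\psi\in\Cc(G).
\]
In both cases $\cb$ is a self-adjoint subalgebra of $\Cc(X\times Y)$ which
separates points and contains, for each compact set, a function equal to
$1$ on that set. By the Stone--Weierstrass theorem there are
$\Phi_n\in\cb$ converging uniformly to $\Phi$. Choose $\chi\in\cb$ equal
to $1$ on $\supp\Phi$. Then $\chi\Phi_n\in\cb$, and
$(\chi\Phi_n)^\natural\to\theta$ in operator norm by \eqref{eq:av}. This
finishes the proof, because the average of (a) is
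$T_{XZ}(\varphi)T_{ZY}(\psi)$ and the average of (b) is
$(\varphi|_X)^\natural\,T_{XY}(\psi)$.
\end{pf}

\PAR We turn to linear independence. For $a\in X\cap Y$ let $U_a$ be the
unitary translation $u\mapsto u(\cdot+a)$, in $L^2(X)$ or in $L^2(Y)$, and
put $\tau_aA=U_aAU_a^*$ for $A\in\rl_{XY}$. On kernels,
$(\tau_a\theta)(x,y)=\theta(x+a,y+a)$. Hence $\tau_a$ maps each
$\ra_{XY}(Z)$ into itself, and is the identity on it if $a\in Z$.

\begin{lemma}\label{lm:inv}
Let $E,F\subset X\cap Y$ with $F\not\subset E$. If $A\in\ra_{XY}(E)$ and
$\tau_aA=A$ for all $a\in F$, then $A=0$.
\end{lemma}
\begin{pf}
Let $u\in\Cc(Y)$ and $\theta\in\cn_{XY}(E)$. Choose $K$ in \eqref{eq:supp}
so that it contains $\supp u\cup\{0\}$. If $a\in F$ and
$\theta U_au\neq0$, then $y+a\in K$ for some $y\in K+E$, so that
$a\in F\cap(K-K+E)$. By Lemma \ref{lm:tube} applied to $K-K$, all such $a$
lie in $(K'\cap F)+(E\cap F)$ with $K'$ compact. This is not the whole of
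$F$, because $F/(E\cap F)$ is not compact by (iv). So $\theta U_au=0$ for
some $a\in F$, and for this $a$
\[
\|Au\|=\|U_aAu\|=\|AU_au\|=\|(A-\theta)U_au\|\leq\|A-\theta\|\,\|u\| .
\]
Since $\|A-\theta\|$ can be made arbitrarily small, $Au=0$.
\end{pf}

\begin{proposition}\label{pr:ind}
For fixed $X,Y$, the spaces $\ra_{XY}(Z)$ with $Z\subset X\cap Y$ are
linearly independent.
\end{proposition}
\begin{pf}
Otherwise take a shortest relation $A_1+\dots+A_n=0$ with
$0\neq A_i\in\ra_{XY}(Z_i)$ and distinct $Z_i$. Then $n\geq2$, and after
renumbering $Z_1\not\subset Z_2$. For $a\in Z_1$ we have $\tau_aA_1=A_1$,
hence
\[
\sum_{i=2}^n(\tau_aA_i-A_i)=0,\qquad \tau_aA_i-A_i\in\ra_{XY}(Z_i).
\]
This relation is shorter, so all its terms vanish. In particular
$\tau_aA_2=A_2$ for every $a\in Z_1$. Lemma \ref{lm:inv} gives $A_2=0$, a
contradiction.
\end{pf}

\section{The graded $C^*$-algebra of the semilattice}
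\label{s:grad}

It only remains to assemble the entries.

\medskip\noindent{\bf Proof of Theorem \ref{th:main}: }
Set
\[
\ra(Z)=\csum{X,Y\supset Z}\ra_{XY}(Z),\qquad \ra=\csum{Z}\ra(Z).
\]
These spaces are closed and self-adjoint, and
$\ra(E)\ra(F)\subset\ra(E\cap F)$ by \eqref{eq:prod}. So $\ra$ is a
$C^*$-algebra and the $\ra(Z)$ are $C^*$-subalgebras with dense sum. The
$(X,Y)$ block of an element of $\ra(Z)$ lies in $\ra_{XY}(Z)$ if
$Z\subset X\cap Y$ and is zero otherwise. Proposition \ref{pr:ind},
applied to each block, therefore shows that the $\ra(Z)$ are linearly
independent.

Summing \eqref{eq:fact} over $X,Y\supset Z$ gives
$\ra(Z)=\cc(Z)\cdot\rt_{\geq Z}=\rt_{\geq Z}\cdot\cc(Z)$. This proves
\eqref{eq:CZ}, with $\rc(Z)=\ra(Z)$.

Finally, $\rt\subset\ra$ by Lemma \ref{lm:T} and $\cc\cdot\ra\subset\ra$
by \eqref{eq:mult}. Hence $\rt\cdot\rt$ and $\cc\cdot\rt$ are contained in
$\ra$. By \eqref{eq:fact} each of them contains every $\ra_{XY}(Z)$, so
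both are equal to $\ra$. Taking adjoints gives $\rt\cdot\cc=\ra$ as well.
Thus $\rc=\ra$ and \eqref{eq:C} holds. \hfill$\blacksquare$

\begin{remark}
Condition (iv) was used only in Lemma \ref{lm:inv}, so every assertion
other than linear independence holds without it. For linear independence
it is necessary: if $Y\subsetneq X$ and $X/Y$ is compact, then
$1\in\cc_X(Y)$, and $\rc(X)\cap\rc(Y)$ contains $\rt_{XX}\neq\{0\}$.
\end{remark}

\end{document}
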